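\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\newcommand{\dd}{\mathbf d}
\newcommand{\ff}{\underline f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\newcommand{\fdepth}{\operatorname{f\text{-}depth}}

\title[A short proof of the multiplicity estimate for resultants]
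{Prime Avoidance, Square Presentations and\\
a Short Proof of the Multiplicity Estimate\\ for Multigraded Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghidelli proved that, under a depth condition, the resultant of a sequence of
multihomogeneous polynomials vanishes along a prime ideal of the coefficient
ring with order at least the number of common zeros modulo that prime. His
argument relies on the homology and the Cayley determinant of a Koszul complex.
We give a shorter proof of this theorem, in its full generality, by means of
prime avoidance and Nakayama's lemma. After a change of generators, the
resultant becomes locally the determinant of one multiplication map, whose
corank is the number of common zeros. The same map gives a direct proof of his
estimate for the R\'emond resultant.
\end{abstract}

\maketitle

\section*{Introduction}

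Resultants are among the oldest tools of Elimination Theory, and their
singularities reflect the number of solutions of a system of equations. For two
binary forms this is visible on the Sylvester matrix: its determinant is the
resultant, its corank is the number of common roots, and the order of vanishing
of a determinant is at least the corank. The conclusion persists for $r+1$
homogeneous polynomials $\ff=(f_0,\dots,f_r)$ of positive degrees in $r+1$
variables over a field $k$.

\begin{theorem}\label{thm:macaulay}
If the scheme of common zeros of $\ff$ in $\PP^r_k$ is finite of degree $N$,
then the Macaulay resultant has a zero of order at least $N$ at the point given
by the coefficients of $\ff$.
\end{theorem}

An arithmetic counterpart is due to Chardin \cite{Chardin}: under suitable
hypotheses, the resultant of integer polynomials with $N$ common zeros modulo a
prime $p$ is divisible by $p^N$. Scheja and Storch \cite{SchejaStorch} unified
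the two statements for polynomial algebras over normal Noetherian domains. Roy
\cite[Theorem~5.2]{Roy} proved a form of Theorem~\ref{thm:macaulay} for complex
polynomials of equal degrees, with a view to Transcendental Number Theory. In
that same case Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ} have
recently computed the multiplicity exactly by Intersection Theory, allowing
zero schemes of any dimension.

The version that concerns us is due to Ghidelli \cite{Ghidelli}. There the
polynomials are multihomogeneous, their coefficients lie in any Noetherian
unique factorization domain $A$, the polynomial ring is replaced by a
multigraded module with free components, and the order is measured along any
prime ideal of $A$. From this theorem Ghidelli derives an estimate for the
resultant that R\'emond \cite{Remond} attaches to a multiprojective scheme. His
proof expresses the resultant as the Cayley determinant of a Koszul complex,
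proves a vanishing theorem for the homology of this complex modulo the prime,
and selects minors of all the differentials accordingly.

The purpose of this note is to prove both of Ghidelli's estimates
(Theorems~\ref{thm:main} and~\ref{thm:remond} below), with no additional
hypothesis, by returning to the argument for binary forms. We exhibit one square
matrix with the right determinant and the right corank.

\section*{Plan of the paper and methodology}

Section~\ref{sec:prelim} collects some standard multigraded Commutative Algebra.
In Section~\ref{sec:square} we construct the square matrix, and in
Section~\ref{sec:bounds} we read the estimates from it.

Following R\'emond, we view the resultant as the content of a component of large
multidegree of the module $Q=M/(\ff)M$. Localize $A$ at the given prime, and
suppose first that $f_0,\dots,f_{r-1}$ form a filter-regular sequence on the
special fibre of $M$. Then the large components of $M/(f_0,\dots,f_{r-1})M$ are
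free of one and the same rank, and multiplication by $f_r$ is the matrix we want
(Proposition~\ref{prop:square}).

The difficulty is that no $r$ of the given polynomials need form such a
sequence: the forms $xy,yz,zx$ have three common zeros in the plane, but any two
of them vanish on a line. Nor can we take linear combinations, since the
multidegrees may be incomparable. Instead we put $J=(\ff)$ and replace each
$f_i$ by a form
\[
g_i\equiv h_if_i \pmod{J^2},
\]
where $h_i$ vanishes at none of the common zeros. The congruences guarantee that
the $g_i$ generate $J$ near these zeros. They also leave enough freedom to make
$g_0,\dots,g_{r-1}$ filter-regular and to exclude all other common zeros. Thus
the large components of $Q$ are unchanged (Proposition~\ref{prop:change}).

The estimates use neither Koszul homology nor determinants of complexes. These
occur only in \S\ref{sec:cayley}, where we check that our resultant is the one
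defined in \cite{Ghidelli}. For the R\'emond resultant even the change of
generators is unnecessary. No result of \cite{Ghidelli} is assumed.

Several ingredients are borrowed. Proposition~\ref{prop:square} is a module
version of Poisson's formula, written as the determinant of a multiplication map
\cite{Jouanolou}, \cite[Chapter~3]{CLO}. Bounding an order by a corank is the
final step also in \cite{Chardin,Roy,Ghidelli}. The closest ancestor of our
proof of Theorem~\ref{thm:remond} is Roy's, which starts from a regular sequence
of length $r$ in the ideal and compares the resultant with a determinant. We
also recall that a proof of Chardin's divisibility through Poisson's formula was
outlined in lectures of D'Andrea, on joint work with Bus\'e and Sombra, for
which we have no written reference. Finally, Lemma~\ref{lem:avoid} is a
multigraded form of Davis's prime avoidance lemma, and it is classical to use
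that lemma to rearrange generators into a regular sequence
\cite[Theorems~124 and~125]{Kaplansky}, as it is to test generators modulo
$J^2$. Our contribution is to combine these devices so as to reduce the general
theorem to the situation of Poisson's formula.

\tableofcontents

\section{Preliminaries on multigraded modules}\label{sec:prelim}

\subsection{Relevant primes and filter-regular sequences}

Let $\x$ consist of $q$ groups of variables $(x_{p,0},\dots,x_{p,n_p})$, for
$1\le p\le q$. Given a Noetherian ring $A$, we grade $S=A[\x]$ by $\N^q$ in the
usual way and call its multihomogeneous elements \emph{forms}. All $S$-modules
are finitely generated and multigraded. ``For large $\nu$'' means for all
$\nu\in\N^q$ that are componentwise at least some $\nu_0$. A module $L$ is
\emph{eventually zero} if $L_\nu=0$ for large $\nu$, and \emph{componentwise
free} if every $L_\nu$ is a free $A$-module.

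A multihomogeneous prime of $S$ is \emph{relevant} if it omits a variable from
each group, and hence a monomial of each multidegree. We write $\Supp_+L$ and
$\Ass_+L$ for the sets of relevant primes in $\Supp L$ and $\Ass L$. Recall that
the associated primes of $L$ are finite in number, include the minimal primes of
the support, and are annihilators of multihomogeneous elements. Moreover $L$ has
a finite filtration whose factors are shifts of modules $S/\fq$, with
$\fq\in\Supp L$ multihomogeneous. Since such a factor is eventually zero exactly
when $\fq$ is not relevant,
\begin{equation}\label{eq:zero}
L\text{ is eventually zero}\iff\Ass_+L=\emptyset\iff\Supp_+L=\emptyset .
\end{equation}

A form $g$ is \emph{filter-regular} for $L$ if $(0:_Lg)$ is eventually zero. By
\eqref{eq:zero}, this means that $g$ lies in no prime of $\Ass_+L$, or
equivalently that $g$ is injective on $L_\fq$ for every relevant $\fq$. A
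sequence of forms $g_0,g_1,\dots$ is filter-regular for $L$ if each $g_i$ is
filter-regular for $L/(g_0,\dots,g_{i-1})L$. For a multihomogeneous ideal $J$,
we denote by $\fdepth(J,L)$ the supremum of the lengths of such sequences
contained in $J$.

\subsection{Hilbert polynomials}\label{sec:hilbert}

Let $A=k$ be a field. For large $\nu$ the dimension of $L_\nu$ is given by a
polynomial $H_L(\nu)$. Its total degree is the dimension of $\Supp_+L$, regarded
as a closed subset of $\PP^{n_1}_k\times\dots\times\PP^{n_q}_k$
\cite[Theorem~2.10]{Remond}. If $H_L$ is constant, possibly zero, we say that
$L$ has \emph{finite support} and we write $\deg L$ for this constant. In that
case $\Supp_+L$ is a finite set of closed points. These are minimal in the
support, so $\Supp_+L=\Ass_+L$. Quotients of $L$ have finite support as well.

If $g$ is filter-regular of multidegree $d$, then
$H_{L/gL}(\nu)=H_L(\nu)-H_L(\nu-d)$. Therefore, if $H_L$ has total degree $r$,
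\emph{the quotient of $L$ by a filter-regular sequence of length $r$ has finite
support}, and the quotient by one of length $r+1$ is eventually zero.

If $A$ is a domain or a local ring and $M$ is componentwise free, then the
module $M\otimes_Ak$ has the same Hilbert polynomial for all residue fields $k$
of $A$. Its total degree is the \emph{relevant dimension} of $M$.

\subsection{Prime avoidance and depth}

Here $A$ is again any Noetherian ring.

\begin{lemma}\label{lem:avoid}
Let $T$ be a finite set of relevant primes, none of which contains the
multihomogeneous ideal $\fa$. For large $\nu$, every coset of $\fa_\nu$ in
$S_\nu$ contains a form that lies in no prime of $T$.
\end{lemma}

\begin{proof}
We may keep only the maximal members of $T$. For $\fq\in T$, the product of
$\fa$ and the other primes of $T$ then contains a form outside $\fq$.
Multiplying it by a monomial outside $\fq$, we get such a form $c_\fq$ of any
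large multidegree $\nu$. For $a\in S_\nu$, the form $a+\sum_{\fq\ni a}c_\fq$
lies in no prime of $T$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $L$ be an $S$-module.
\begin{enumerate}
\item[(i)] Let $L'$ be the quotient of $L$ by a filter-regular sequence of
length $i$, and let $\fq\in\Supp_+L'$. Then $\depth L_\fq\ge i$, with equality
if $\fq\in\Ass_+L'$.
\item[(ii)] A multihomogeneous ideal $J$ satisfies $\fdepth(J,L)\ge r$ if and
only if $\depth L_\fq\ge r$ for all $\fq\in\Supp_+(L/JL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the sequence lies in $\fq$ and is regular on $L_\fq$. Dividing by a
regular element lowers the depth by exactly one
\cite[Proposition~1.2.10(d)]{BH}, so $\depth L_\fq=i+\depth L'_\fq$. The last
term vanishes if $\fq$ is associated to $L'$.

The direct implication in (ii) follows from (i). Conversely, let $L'$ be the
quotient of $L$ by a filter-regular sequence in $J$ of length $i<r$. By (i) no
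prime of $\Ass_+L'$ contains $J$, so Lemma~\ref{lem:avoid} extends the sequence.
\end{proof}

\section{Square presentations and resultants}\label{sec:square}

\subsection{Contents and resultants}\label{sec:content}

Let $A$ be a Noetherian UFD and $P$ a finitely generated $A$-module. If $P$ is
torsion, its \emph{content} is
\[
\chi(P)=\prod_\pi\pi^{\ell(P_{(\pi)})},
\]
where $\pi$ runs over the prime elements of $A$ up to units and $\ell$ denotes
length over $A_{(\pi)}$. Otherwise we set $\chi(P)=0$. Given a componentwise
free module $M$ of relevant dimension $r\ge0$ and forms $\ff=(f_0,\dots,f_r)$,
we put
\[
Q=M/(\ff)M,\qquad R_\nu(\ff,M)=\chi(Q_\nu).
\]
Each of the resultants mentioned in the introduction is, up to a unit, the value
of $R_\nu$ for large $\nu$. For the R\'emond resultant this is the definition
(see \S\ref{sec:remond}), and the Macaulay resultant is its special case for
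projective space. For Ghidelli's resultant see \S\ref{sec:cayley}. We shall
bound the order of $R_\nu$ for every large $\nu$.

\subsection{The square matrix}

In this subsection and the next, $A$ is any Noetherian local ring, with maximal
ideal $\fm$ and residue field $k$, and a bar denotes reduction modulo $\fm$. We
fix a componentwise free $S$-module $M$ of relevant dimension $r\ge0$.

\begin{proposition}\label{prop:square}
Let $g_0,\dots,g_r$ be forms such that $g_0,\dots,g_{r-1}$ is filter-regular for
$\ov M$. Then, for large $\nu$, the $A$-module $(M/(g_0,\dots,g_r)M)_\nu$ is the
cokernel of a square matrix.
\end{proposition}

\begin{proof}
Put $E^i=M/(g_0,\dots,g_{i-1})M$ and let $d_i$ be the multidegree of $g_i$.
Suppose that $i<r$ and that the large components of $E^i$ are free, as they are
for $i=0$. For large $\nu$ the map $g_i\colon E^i_{\nu-d_i}\to E^i_\nu$ is
injective modulo $\fm$, so one of its maximal minors is a unit and it has a left
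inverse. Its cokernel $E^{i+1}_\nu$ is thus projective, hence free.

By induction $E^r_\nu$ is free for large $\nu$. Its rank is eventually constant,
because $\ov{E^r}$ has finite support by \S\ref{sec:hilbert}. The required
matrix is that of $g_r\colon E^r_{\nu-d_r}\to E^r_\nu$.
\end{proof}

\subsection{The change of generators}

We regard $\ov M$ as an $S$-module, and so we identify the primes of $k[\x]$
with the primes of $S$ that contain $\fm$.

\begin{proposition}\label{prop:change}
Let $J$ be generated by forms $f_0,\dots,f_r$, and suppose that
$\fdepth(J,\ov M)\ge r$. Then there are forms $g_0,\dots,g_r\in J$ such that
$g_0,\dots,g_{r-1}$ is filter-regular for $\ov M$ and such that the ideal
$G=(g_0,\dots,g_r)$ satisfies $(GM)_\nu=(JM)_\nu$ for large $\nu$.
\end{proposition}

\begin{proof}
Let $Z=\Supp_+(\ov M/J\ov M)$, which is the set of primes of $\Supp_+\ov M$ that
contain $J$. By the hypothesis, $Z$ is finite (\S\ref{sec:hilbert}) and
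$\depth\ov M_\fq\ge r$ for all $\fq\in Z$ (Lemma~\ref{lem:depth}).

We choose $g_0,\dots,g_r$ in turn. Put $L^i=\ov M/(g_0,\dots,g_{i-1})\ov M$.
Lemma~\ref{lem:avoid}, with $\fa=S$, gives a form $h_i$ of arbitrarily large
multidegree that lies in no prime of $Z$. The same lemma, with $\fa=J^2$, then
gives a form $g_i$ with
\[
g_i\equiv h_if_i\pmod{J^2},\qquad
g_i\notin\fq\quad\text{for all }\fq\in(\Ass_+L^i)\setminus Z .
\]
For $i<r$ we see inductively that $g_i$ is filter-regular for $L^i$, because by
Lemma~\ref{lem:depth}(i) no prime of $Z$ is associated to $L^i$. Hence $L^r$ has
finite support, and $\Supp_+L^r=\Ass_+L^r$. The choice of $g_r$ now shows that
\[
\Supp_+(\ov M/G\ov M)\subseteq Z .
\]

Let $P=JM/GM$, and let $\fq$ be a relevant prime containing $\fm$. If
$\fq\notin Z$, then $(\ov M/G\ov M)_\fq=0$, so $(M/GM)_\fq=0$ by Nakayama's
lemma. If $\fq\in Z$, then the $h_i$ are units in $S_\fq$, so
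$J_\fq=G_\fq+J_\fq^2$. As $J\subseteq\fq$, Nakayama's lemma gives $J_\fq=G_\fq$.
In both cases $P_\fq=0$. By \eqref{eq:zero} the module $P/\fm P$ is eventually
zero, and Nakayama's lemma over $A$ yields $P_\nu=0$ for large $\nu$.
\end{proof}

\subsection{Ghidelli's definition of the resultant}\label{sec:cayley}

Return to the setting of \S\ref{sec:content}, and assume that $\ff$ is
filter-regular for $M$. Let $K^\nu_\bullet$ be the component of multidegree
$\nu$ of the Koszul complex of $\ff$ on $M$. In \cite[\S2.3]{Ghidelli} the
resultant $\Res_A(\ff,M)$ is defined as the Cayley determinant of
$K^\nu_\bullet$ for large $\nu$, and the following statement is established. It
serves only to match the definitions, and we include a proof to keep this note
independent. We need one property of Cayley determinants: if $C_\bullet$ is a
finite complex of finite free $A$-modules with torsion homology, then the
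exponent of a prime element $\pi$ in $\det C_\bullet$ is
$\sum_i(-1)^i\ell(H_i(C_\bullet)_{(\pi)})$ \cite[Appendix~A, Theorem~30]{GKZ}.

\begin{proposition}\label{prop:cayley}
For large $\nu$ and up to units, $R_\nu(\ff,M)$ is nonzero, equals
$\det K^\nu_\bullet$, and does not depend on $\nu$.
\end{proposition}

\begin{proof}
By \S\ref{sec:hilbert}, applied over the fraction field,
$Q_\nu=H_0(K_\bullet^\nu)$ is torsion for large $\nu$. At a relevant prime
$\fq$, either $M_\fq=0$, or some $f_i$ is a unit, or $\ff$ is a regular sequence
on $M_\fq$. In each case the higher Koszul homology vanishes at $\fq$
\cite[\S1.6]{BH}. It is therefore eventually zero by \eqref{eq:zero}, which
proves the first two assertions.

Fix $\nu_1$ so large that $Q_{\nu_1}$ is killed by some $a\ne0$ and $Q$ is
generated in multidegrees at most $\nu_1$. Then $aQ_\nu=0$ for all
$\nu\ge\nu_1$. So it suffices to localize $A$ at one of the finitely many prime
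factors $\pi$ of $a$ and to show that $\ell(Q_\nu)$ is eventually constant. For
$\fq\in\Supp_+(Q/\pi Q)$, Lemma~\ref{lem:depth}(i) gives $\depth M_\fq\ge r+1$,
whence $\depth(M/\pi M)_\fq\ge r$. By Lemma~\ref{lem:depth}(ii) and
\S\ref{sec:hilbert}, $Q/\pi Q$ has finite support, and so do its quotients
$\pi^jQ/\pi^{j+1}Q$. For large $\nu$, the length $\ell(Q_\nu)$ is the sum of
their degrees over all $j$ less than the exponent of $\pi$ in $a$.
\end{proof}

\section{The multiplicity estimates}\label{sec:bounds}

\subsection{The order of a content}

Let $A$ be a Noetherian UFD and $\fp$ a prime ideal, with residue field
$k_\fp=A_\fp/\fp A_\fp$. The \emph{order} of $a\in A$ along $\fp$ is
$\ord_\fp(a)=\sup\{n:a\in\fp^nA_\fp\}$.

\begin{lemma}\label{lem:det}
Let $P$ be a finitely generated $A$-module such that $P_\fp$ is the cokernel of
a square matrix $\Phi$ over $A_\fp$. Then $\chi(P)$ equals $\det\Phi$ up to a
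unit of $A_\fp$, and
\[
\ord_\fp\chi(P)\ge\dim_{k_\fp}(P\otimes_Ak_\fp).
\]
\end{lemma}

\begin{proof}
If $P$ is not torsion, then $\chi(P)=\det\Phi=0$. Otherwise let $\pi\in\fp$ be a
prime element. The Smith normal form of $\Phi$ over the discrete valuation ring
$A_{(\pi)}$ shows that the exponent of $\pi$ in $\det\Phi$ is $\ell(P_{(\pi)})$.
The other prime elements of $A$ are units in $A_\fp$, so the first assertion
follows.

The kernel of $\Phi$ over $k_\fp$ has dimension
$c=\dim_{k_\fp}(P\otimes_Ak_\fp)$. Complete a basis of this kernel to a basis of
the whole space, and lift the latter to the columns of an invertible matrix $C$
over $A_\fp$. Then $c$ columns of $\Phi C$ have all their entries in
$\fp A_\fp$, so $\det\Phi\in\fp^cA_\fp$.
\end{proof}

\subsection{The estimate along a prime ideal}

Let $A$ and $\fp$ be as above, let $M$ be a componentwise free $A[\x]$-module of
relevant dimension $r\ge0$, and let $\ff=(f_0,\dots,f_r)$ be forms. Put
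$\ov M=M\otimes_Ak_\fp$, let $\ov J\subseteq k_\fp[\x]$ be the ideal generated
by the images of the $f_i$, and put $\ov Q=\ov M/\ov J\,\ov M$.

\begin{theorem}\label{thm:main}
Suppose that $\fdepth(\ov J,\ov M)\ge r$. Then $\ov Q$ has finite support and
$\ord_\fp R_\nu(\ff,M)\ge\deg\ov Q$ for large $\nu$. In particular, if $\ff$ is
filter-regular for $M$, then
\[
\ord_\fp\Res_A(\ff,M)\ge\deg\ov Q .
\]
\end{theorem}

The last assertion is the main estimate of \cite[\S3.2]{Ghidelli}.

\begin{proof}
The support of $\ov Q$ is finite by \S\ref{sec:hilbert}. Over the local ring
$A_\fp$ the forms of $\ov J$ lift to forms of $J=(\ff)$, so
Proposition~\ref{prop:change} applies. Together with
Proposition~\ref{prop:square}, it shows that $(Q_\nu)_\fp$ is the cokernel of a
square matrix for large $\nu$. Since $Q_\nu\otimes_Ak_\fp=\ov Q_\nu$ has
dimension $\deg\ov Q$ for large $\nu$, Lemma~\ref{lem:det} gives the inequality.
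Finally, $\Res_A(\ff,M)$ is the eventual value of $R_\nu(\ff,M)$ by
Proposition~\ref{prop:cayley}.
\end{proof}

\begin{remark}
To obtain Theorem~\ref{thm:macaulay}, let $A=k[\uu]$ be the ring of coefficients
of the generic forms, let $M=A[x_0,\dots,x_r]$, and let $\fp$ be the maximal
ideal of the point $\ff$. The localization of $k[x_0,\dots,x_r]$ at a closed
point of $\PP^r_k$ is regular of dimension $r$. So the hypothesis of
Theorem~\ref{thm:main} holds for the generic forms by
Lemma~\ref{lem:depth}(ii), and $\deg\ov Q=N$. For integer polynomials, take
instead $A=\Z[\uu]$ and the maximal ideal $\fp$ of the point $\ff$ modulo $p$.
The generic resultant then lies in $\fp^N$, and evaluation at $\ff$ gives
Chardin's divisibility.
\end{remark}

\subsection{The estimate for the R\'emond resultant}\label{sec:remond}

Let $k$ be an infinite field. We write $\mathcal Z(\cdot)$ for the
multiprojective scheme defined by a set of forms of $k[\x]$. Let
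$I\subseteq k[\x]$ be a multihomogeneous ideal with $\dim\mathcal Z(I)=r$, and
let $\dd=(d_0,\dots,d_r)$ be nonzero multidegrees. Let $U_i$ be the generic form
of multidegree $d_i$, and let $A=k[\uu]$ be the polynomial ring in the
coefficients of $\underline U=(U_0,\dots,U_r)$. Put $L=k[\x]/I$ and
$M=L\otimes_kA$. The \emph{R\'emond resultant} $\res_\dd(I)\in A$ is the value
of $R_\nu(\underline U,M)$ for large $\nu$ \cite[Theorem~3.3]{Remond}. It is a
polynomial function on $k[\x]_{d_0}\times\dots\times k[\x]_{d_r}$. The following
is the estimate of \cite[\S3.3]{Ghidelli}.

\begin{theorem}\label{thm:remond}
Let $J\supseteq I$ be a multihomogeneous ideal with $\dim\mathcal Z(J)=0$, and
put $\delta=\deg(k[\x]/J)$. For each $i<r$, assume that
$\dim\mathcal Z(J_{d_i})=0$ and that $L_\fq$ is Cohen--Macaulay of dimension $r$
for all $\fq\in\Ass_+(k[\x]/(J_{d_i}))$. Then $\res_\dd(I)$ vanishes to order at
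least $\delta$ at every point of $W=J_{d_0}\times\dots\times J_{d_r}$.
\end{theorem}

\begin{proof}
We first find one point $(g_0,\dots,g_r)\in W$ such that $g_0,\dots,g_{r-1}$ is
filter-regular for $L$. Let $i<r$, suppose that $g_0,\dots,g_{i-1}$ have been
chosen, and let $\fq\in\Ass_+(L/(g_0,\dots,g_{i-1})L)$. Then $\depth L_\fq=i<r$
by Lemma~\ref{lem:depth}(i). Hence $\fq$ does not contain $J_{d_i}$, for
otherwise it would be associated to $k[\x]/(J_{d_i})$ by \S\ref{sec:hilbert},
and the depth would be $r$. As $k$ is infinite, we can choose $g_i\in J_{d_i}$
outside these finitely many primes. We take $g_r=0$.

Let $\fm\subseteq A$ be the maximal ideal of this point, and let
$\fp\subseteq\fm$ be the prime ideal of the linear subspace $W$. Put
$Q=M/(\underline U)M$. By Proposition~\ref{prop:square}, for large $\nu$ the
module $Q_\nu$ has a square presentation over $A_\fm$, and therefore over its
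localization $A_\fp$.

The coordinates of $U_i$ in $(k[\x]/J)_{d_i}\otimes_kA$ are linear forms that
vanish on $W$, so they lie in $\fp$. Hence $Q_\nu\otimes_Ak_\fp$ maps onto
$(k[\x]/J)_\nu\otimes_kk_\fp$, which has dimension $\delta$ for large $\nu$.
Lemma~\ref{lem:det} gives $\ord_\fp\res_\dd(I)\ge\delta$.

After a linear change of coordinates, $\fp$ is generated by some of the
variables $\uu$. The lowest degree in these variables is additive on products,
so $\fp^\delta A_\fp\cap A=\fp^\delta$. Thus $\res_\dd(I)\in\fp^\delta$, and
$\fp$ is contained in the maximal ideal of every point of $W$.
\end{proof}

\begin{remark}
The proof requires only one filter-regular sequence, because a square
presentation survives localization. This replaces the construction of a Zariski
dense set of such sequences in \cite{Ghidelli}. The application to interpolation
on commutative algebraic groups in \cite[\S4]{Ghidelli} uses resultants only
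through Theorem~\ref{thm:remond}, and we do not revisit it here.
\end{remark}

\end{document}
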